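# A short proof of the Ding–Qu–Wang–Yuan–Yuan permutation trinomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Qu, Wang, Yuan and Yuan proved that $x+x^3+x^{2^m-2^{(m+3)/2}+2}$ permutes $\mathbb F_{2^m}$ for odd $m\ge3$, by elimination and a long trace computation. We give a self-contained proof that needs only two short polynomial identities. We also show that an explicit change of variables turns this trinomial into Dobbertin's Welch trinomial.

## 1. Introduction

The main result of [1] (Theorem 2.3 in the arXiv version, whose numbering we follow) is this.

**Theorem 1.** *For every odd $m\ge 3$, the polynomial*
$$f(x)=x+x^3+x^{2^m-2^{(m+3)/2}+2}$$
*permutes $\mathbb F_{2^m}$.*

The statement in [1] says only "$m$ odd". For $m=1$ the last exponent is $0$, so the last term must be read as vanishing at $0$. With that reading $f$ is the identity on $\mathbb F_2$.

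### Previous work

The only earlier proof of Theorem 1 that I know is the original one, which follows Dobbertin's multivariate method [3]. Starting from a collision $f(x)=f(x')$, it

1. eliminates a variable to obtain a quadratic equation, leaving four nonvanishing claims to the reader;
2. normalizes that equation to Artin–Schreier form;
3. proves by a long computation that a certain rational expression always has trace $1$ ("Claim 1");
4. sums Frobenius conjugates and eliminates again to reach a contradiction.

The theorem is quoted in [4]. Ma, Zhang, Feng and Ge [5, Theorem 5.1] applied the same scheme to a different trinomial, $x+x^{2^{(m+1)/2}-1}+x^{2^{(m+1)/2}+1}$. Wu, Yuan, Ding and Ma [6, Proposition 2.6] later gave a short proof for that trinomial.

### What is new

* Section 2 proves Theorem 1 with no traces, no solving of quadratic equations, no case distinctions and no outside results. From [1] it keeps only the opening step of describing a collision by the ratio of the two colliding points. The idea of working with an automorphism whose square is the Frobenius map is taken from Dobbertin [2, 3].
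* Section 3 gives an identity showing that Theorem 1 is equivalent to Dobbertin's theorem [2] that $x+x^3+x^{2^{(m+1)/2}+1}$ is a permutation. These are listed as separate families in [1] and [4], and I have not seen the identity elsewhere.

Section 2 is the whole proof of Theorem 1. For completeness, Section 4 records short proofs of the other, easier theorems of [1].

## 2. Proof of Theorem 1

Let $F=\mathbb F_{2^m}$ and $\sigma=2^{(m+1)/2}$. The map $t\mapsto t^\sigma$ is an automorphism of $F$, and $(t^\sigma)^\sigma=t^2$. We first note that
$$t+t^\sigma\ne1\qquad\text{for all }t\in F. \tag{1}$$
Indeed, $t^\sigma=t+1$ would give $t^2=(t+1)^\sigma=t$. Then $t\in\{0,1\}$ and $t^\sigma=t$, a contradiction.

We have $f(0)=0$. For $x\neq0$, writing $X=x^2$, we have
$$f(1/x)=x^{-1}+x^{-3}+x^{2\sigma-3}=\frac{1+X+X^\sigma}{x^3},$$
which is nonzero by (1). So if $f$ is not a permutation, then $f(1/x)=f(1/(ux))$ for some $x\ne0$ and $u\ne0,1$. Put $v=u^\sigma$, so that $v^\sigma=u^2$. The collision reads $u^3(1+X+X^\sigma)=1+u^2X+v^2X^\sigma$, that is,
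$$aX^\sigma=bX+u^3+1,\qquad\text{where } a=u^3+v^2,\quad b=u^2(u+1)\ne0. \tag{2}$$

Note that $a^\sigma=u^4+v^3$ and $b^\sigma=v^2(v+1)$. We use two polynomial identities in characteristic $2$:
$$(u^3+v^2)(u^2+u+1)+(u+1)(u^4+u^2v+v^2)=u^2(v+1)(u+v), \tag{3}$$
$$(u^3+v^2)(u^2+uv+v^2)+(u^4+v^3)(u+v)=u^2v^2(u+1). \tag{4}$$
On the left of (3), the monomials $u^5,u^4,uv^2,v^2$ cancel, leaving $u^3+u^2v^2+u^3v+u^2v$. On the left of (4), the monomials $u^5,u^4v,uv^3,v^4$ cancel, leaving $u^3v^2+u^2v^2$.

Now set
$$r=aX+(v+1)(u+v),\qquad s=a^\sigma X+(v+1)(u^2+uv+v^2).$$
By (2) and then (3),
$$\begin{aligned}
s^\sigma&=a^2X^\sigma+(u+1)^2(u^4+u^2v+v^2)\\
&=abX+(u+1)\bigl[a(u^2+u+1)+(u+1)(u^4+u^2v+v^2)\bigr]=br.
\end{aligned}$$
In $as+a^\sigma r$ the terms in $X$ cancel, and (4) gives $as+a^\sigma r=bb^\sigma$. Hence $t=as/(bb^\sigma)$ satisfies
$$t+t^\sigma=\frac{as}{bb^\sigma}+\frac{a^\sigma\, br}{b^\sigma b^2}=\frac{as+a^\sigma r}{bb^\sigma}=1,$$
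contradicting (1). ∎

**Remark (where $r$ and $s$ come from).** Eliminating $X^\sigma$ between (2) and its $\sigma$-th power gives
$$aa^\sigma X^2+bb^\sigma X+(v+1)^2(u^3+v^3)=0.$$
Up to our change of variables, this is the quadratic that [1] studies by means of traces. By (4), its left side factors as $rs$. The relation $s^\sigma=br$ says that $\sigma$ carries one factor to a multiple of the other. This observation replaces the trace computation and the second elimination.

**Remark (other fields).** Finiteness is used only to pass from injective to bijective. Let $K$ be any field of characteristic $2$ with an endomorphism $\sigma$ whose square is the Frobenius map. The same proof shows that $x\mapsto x+x^3+x^3/(x^\sigma)^2$ maps $K^*$ injectively into $K^*$.

## 3. Equivalence with the Welch trinomial

Keep $F$ and $\sigma$ as above, and define
$$W(z)=z+z^3+z^{\sigma+1},\qquad \iota(x)=\frac{1+x^2+x^\sigma}{x^{\sigma+1}}\quad(x\in F^*).$$
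By (1) with $t=x^\sigma$, the map $\iota$ takes values in $F^*$.

**Proposition 2.** *For all $x\in F^*$ we have $\iota(\iota(x))=x$ and*
$$f(1/x)^{\sigma+1}=W(\iota(x)). \tag{5}$$

The first assertion restates the inversion formula obtained in the proof of [6, Proposition 2.6], since $\iota(1/x)=x+x^{\sigma-1}+x^{\sigma+1}$. The new part is (5).

*Proof.* Put $y=x^\sigma$, $M=1+x^2+y$ and $z=\iota(x)=M/(xy)$. Then $M^\sigma=1+x^2+y^2$ and $z^\sigma=M^\sigma/(x^2y)$. Therefore
$$z+xz^\sigma=\frac{M+M^\sigma}{xy}=\frac{1+y}{x},\qquad 1+z^\sigma=\frac{(1+y)M}{x^2y}=z\,\frac{1+y}{x}.$$
Comparing these gives $1+z^2+z^\sigma=xz^{\sigma+1}$, which says that $\iota(z)=x$. Multiplying by $z$, we obtain
$$W(z)=xz^2z^\sigma=\frac{M^2M^\sigma}{x^3y^3}=\Bigl(\frac{M^\sigma}{x^3}\Bigr)^{\sigma+1}=f(1/x)^{\sigma+1}.\qquad∎$$

Since $(\sigma+1)(\sigma-1)\equiv1\pmod{2^m-1}$, the map $t\mapsto t^{\sigma+1}$ permutes $F$. Also $f(0)=W(0)=0$. So (5) shows that $f$ permutes $F$ if and only if $W$ does. In particular, Section 2 also reproves Dobbertin's theorem that $W$ is a permutation.

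## 4. The other theorems of [1]

No novelty is claimed in this section. In each paragraph $h$ denotes the trinomial concerned, and $h(0)=0$. In the first three, $m\ge3$ is odd and the assertion is that $h$ permutes $F$.

**Theorem 2.1 of [1].** Here $h(x)=x+x^{\sigma-1}+x^{2^m-\sigma+1}$. We have
$$h(t^{\sigma+1})=t^{\sigma+1}+t+t^\sigma=(t+1)^{\sigma+1}+1,$$
and $t\mapsto t^{\sigma+1}$ is a permutation.

**Theorem 2.2 of [1].** Here $h(x)=x^{\sigma/2-1}+x^{2^m-\sigma/2-2}+x^{2^m-\sigma/2-1}$. For $x\ne0$,
$$h(x)^2=x^{\sigma-2}+x^{-\sigma-2}+x^{-\sigma}=\iota(x)^\sigma,$$
and $\iota$ permutes $F^*$ by Proposition 2.

**Theorem 2.4 of [1].** Here $h(x)=x^{2^{m-2}-1}+x^{2^{m-2}+\sigma/2-1}+x^{2^m-2^{m-2}-1}$. For $x\neq0$ we have $h(x^4)=f(1/x)$, so Theorem 1 applies.

**Theorem 3.2 of [1].** *If $Q\ge2$ is a power of $2$, then $h(x)=x+x^{2Q-1}+x^{Q^2-Q+1}$ permutes $\mathbb F_{Q^2}$.* This also follows from Zieve's constructions [7]; see [6, Section 3].

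For $x\neq 0$ put $T=x+x^Q$ and $N=x^{Q+1}$, so that $h(x)=x+T+T^3/N$. Thus $h$ preserves $T$, fixes $\mathbb F_Q$ pointwise, and commutes with multiplication by $\mathbb F_Q^*$. It suffices to prove injectivity on the set where $T=1$.

Suppose that $T=1$ and $h(x)=h(x+c)$ with $c\in\mathbb F_Q^*$. Then $c=1/N+1/(N+c^2+c)$, so $N(N+c^2+c)=c+1$. This rearranges to $N=w^2+w$ with $w=(N+1)/c\in\mathbb F_Q$. But also $N=x^2+x$. Hence $x\in\{w,w+1\}\subseteq\mathbb F_Q$, contradicting $T=1$.

**Theorem 3.4 of [1].** *Let $Q$ be a prime power not divisible by $3$, and let $k\geq1$. The map given by $h(x)=x+x^{1+k(Q-1)}+x^{1-k(Q-1)}$ for $x\ne0$ permutes $\mathbb F_{Q^2}$ if and only if $3\nmid (Q+1)/\gcd(k,Q+1)$.* With $Q=q^{m/2}$, this condition is equivalent to one of the conditions (i)–(iii) of [1] holding.

Write $h(x)=x(1+\rho+\rho^{-1})$ with $\rho=x^{k(Q-1)}$. Since $\rho^Q=\rho^{-1}$, the second factor lies in $\mathbb F_Q$. It is also constant on each coset $x\mathbb F_Q^*$. So $h$ is a permutation exactly when this factor never vanishes, that is, when $\rho$ never has order $3$. Finally, $\rho$ ranges over a cyclic group of order $(Q+1)/\gcd(k,Q+1)$.
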